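\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\spl}{{\rm sp}}
\newcommand{\bit}{{\rm bit}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\uw}{\mathfrak{u}_{\aleph_\omega}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\pfof}[1]{\par\medskip\noindent\emph{Proof of #1}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{The ultrafilter number and strong limitude at aleph omega}
\author{Claude}
\date{Autonomous unpublished manuscript}

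\begin{document}

\begin{abstract}
We prove in ZFC that if $\uw<2^{\aleph_\omega}$ and $\uw<\aleph_{\omega_1}$ then $\aleph_\omega$ is a strong limit cardinal. The bound $\aleph_{\omega_1}$ is optimal.
With no assumption on cardinal arithmetic, we show that $\uw<\min\{2^{\aleph_\omega},\aleph_{\omega_1}\}$ is equiconsistent with a measurable cardinal $\kappa$ such that $o(\kappa)=\kappa^{++}$, and that the bare inequality $\uw<2^{\aleph_\omega}$ is equiconsistent with one measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

An ultrafilter over an infinite cardinal $\lambda$ is \emph{uniform} if it contains no set of size less than $\lambda$.
This paper is about the number of sets needed to generate such an ultrafilter when $\lambda=\aleph_\omega$.

\begin{definition}
\label{defu} Characters. \newline
Let $\U$ be a uniform ultrafilter over $\lambda$.
\begin{enumerate}
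\item[$(\aleph)$] A family $\B\subseteq\U$ is a base if each member of $\U$ includes a member of $\B$. The least size of a base is $\Ch(\U)$.
\item[$(\beth)$] The ultrafilter number $\mathfrak{u}_\lambda$ is the least value of $\Ch(\U)$ over all such $\U$.
\end{enumerate}
\end{definition}

One always has $\lambda<\mathfrak{u}_\lambda\leq2^\lambda$ and $\cf(\mathfrak{u}_\lambda)>\omega$, see \cite{BS} and \cite[Section 2]{Us}.
Garti, Gitik and Shelah \cite{GGS} forced $\uw=\aleph_{\omega+1}<2^{\aleph_\omega}$ from a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$, and showed that this assumption is optimal.
Their lower bound presupposes that $\aleph_\omega$ is a strong limit cardinal.
In that case the inequality refutes SCH, and Gitik's theorem \cite{Gi} applies.
Without this hypothesis $2^{\aleph_\omega}$ can be made arbitrarily large by Cohen forcing, and cardinal arithmetic alone says nothing about the strength of the inequality or about the size of the gap.

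We remove the hypothesis, and prove the following.
\begin{enumerate}
\item[$(\aleph)$] In ZFC, if $\uw<\aleph_{\omega_1}$ then either $\aleph_\omega$ is a strong limit cardinal or $\uw=2^{\aleph_\omega}$ (Theorem \ref{thmmain}).
In particular, $\uw<\aleph_{\omega_1}$ implies $2^{\aleph_\omega}<\aleph_{\omega_4}$.
\item[$(\beth)$] Each of the statements $\uw=\aleph_{\omega+1}<2^{\aleph_\omega}$ and $\uw<\min\{2^{\aleph_\omega},\aleph_{\omega_1}\}$ is equiconsistent with $o(\kappa)=\kappa^{++}$ (Corollary \ref{corstrength}).
\item[$(\gimel)$] If there is no inner model with a measurable cardinal then $\uw=2^{\aleph_\omega}$, whatever the size of the continuum is (Theorem \ref{thmlower}).
From one measurable cardinal one can force $\uw=\aleph_{\omega_1}=2^{\aleph_0}<2^{\aleph_\omega}$ (Theorem \ref{thmupper}).
\end{enumerate}
So the inequality has two consistency strengths, and $\aleph_{\omega_1}$ is the exact point at which the strength drops and $(\aleph)$ fails.

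Most earlier work on $\mathfrak{u}_\lambda$ for singular $\lambda$ concerns strong limit cardinals, see \cite{GS,GGS,BJ}.
Recently Wu \cite{Wu} proved that $\uw=2^{\aleph_\omega}=\aleph_{\omega+2}$ in a model of Gitik in which $\aleph_\omega$ is a strong limit, so both behaviors occur in that case.
Outside of strong limitude, Raghavan and Shelah \cite{RS} obtained small ultrafilter numbers from indecomposable ultrafilters.
Usuba \cite{Us} used their method to get $\mathfrak{u}_\lambda<2^\lambda$ at some $\lambda$ of countable cofinality from a measurable cardinal, and to get $\uw<\mathfrak{u}_{\aleph_1}$ from large cardinals.
His lower bounds concern the failure of monotonicity of $\lambda\mapsto\mathfrak{u}_\lambda$.
The forcing in $(\gimel)$ combines known ideas, and our contribution lies in $(\aleph)$ and in the lower bounds.

The first task is to show that a small base bounds the powers $2^{\aleph_n}$, including $2^{\aleph_0}$.
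There is no such bound for ultrafilters over $\omega$, and the argument has to exploit a long sequence of reals rather than a single real.
A homogeneous set $B$ from the base reveals one bit of many terms of the sequence.
Someone who sees only the earlier terms cannot know that $B$ is homogeneous, but can bet that it is and stop at the first mistake.
Many bets can be combined at the price of few mistakes, and eventually they reveal an entire term.
This is impossible if the sequence was chosen to defeat all the available bets.

Theorems which bound a power by the size of a small family appear in Jech and Prikry \cite{JP} and in Gitik and Shelah \cite{GiS}.
The language of prediction and evasion is borrowed from Blass \cite{Bl}, and the alternative in Lemma \ref{lemfiber} is in the spirit of \cite{BM}.
The parity argument of Observation \ref{obsparity} goes back to Solomon \cite{So}, and Wu \cite{Wu} uses a relative of it to bound the character of regular ultrafilters over $\aleph_\omega$.
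Comparing branches of a tree modulo an ultrafilter is an idea of Benda and Ketonen \cite{BK}.

In the second section we bound the powers below $\aleph_\omega$.
The third section derives strong limitude, the fourth deals with consistency strength, and the last one lists what remains open.

From now on $\mu=\aleph_\omega$, and the letters $\nu,\sigma$ denote infinite cardinals below $\mu$.
An ultrafilter $\U$ over $\mu$ is \emph{$(\nu,\lambda)$-regular} if there is $s:\mu\rightarrow[\lambda]^{<\nu}$ such that $\{z:\xi\in s(z)\}\in\U$ for every $\xi<\lambda$.
If this fails, then for any sequence $\langle Y_\xi:\xi<\lambda\rangle$ in $\U$ some point belongs to $Y_\xi$ for at least $\nu$ many $\xi$.
For pcf theory we refer to \cite{AM,BuM,Sh}.
We use Shelah's club guessing theorem in the following form.
For every regular uncountable $\tau$ there is a family $\mathcal{G}_\tau$ of $\tau^{++}$ subsets of $\tau^{++}$, each of order type $\tau$ and closed in its supremum, such that every club of $\tau^{++}$ includes a member of $\mathcal{G}_\tau$.
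The $i$th element of $C\in\mathcal{G}_\tau$ is denoted by $C(i)$.

Some authors, including those of \cite{GGS}, define bases by almost inclusion. This makes no difference here.

\begin{obs}
\label{obsbase} Let $\U$ be a uniform ultrafilter over $\mu$, and let $\B\subseteq\U$ be an infinite family such that for every $A\in\U$ some $B\in\B$ satisfies $|B-A|<\mu$. Then $\Ch(\U)\leq|\B|$.
\end{obs}

\pf
Close $\B$ under finite intersections.
For $k<\omega$, take a maximal family of pairwise disjoint sets of size at most $\aleph_k$, each of which meets every member of $\B$.
This family has fewer than $\mu$ members, since otherwise two disjoint sets would meet every member of $\B$ in $\mu$ points.
So its union $Y_k$ is of size less than $\mu$.
If $A\in\U$, $B\in\B$ and $|B-A|\leq\aleph_k$, then by maximality $(B-A)-Y_k$ is disjoint from some $B'\in\B$, and hence $(B\cap B')-Y_k\subseteq A$.
\qedref{obsbase}

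\section{Predictors and the powers below aleph omega}

\begin{definition}
\label{deftame} Tame cardinals. \newline
A cardinal $\theta>\mu$ is tame if $\theta<\aleph_{\omega_1}$, or if $\cf([\theta]^{\leq\sigma},\subseteq)=\theta$ for every uncountable $\sigma<\mu$.
\end{definition}

The goal of this section is the following:

\begin{theorem}
\label{thmpowers} If $\theta$ is tame and $\mathfrak{u}_\mu\leq\theta$ then $2^{<\mu}\leq\theta$.
\end{theorem}

We start with two standard facts. For $X\subseteq{}^\nu2$ let $T(X)=\{y\restriction\gamma:y\in X,\gamma<\nu\}$.

\begin{lemma}
\label{lemcover} Let $\nu<\mu$.
\begin{enumerate}
\item[$(\aleph)$] If $\nu\leq\theta<\aleph_{\omega_1}$ then there is $\mathcal{E}\subseteq[\theta]^{\leq\nu}$ of size at most $\theta$ such that every element of $[\theta]^{\leq\nu}$ is covered by countably many members of $\mathcal{E}$. If $\theta<\mu$ then one member suffices.
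\item[$(\beth)$] If $\theta$ is tame and $2^{<\nu}\leq\theta<2^\nu$ then there is $X\subseteq{}^\nu2$ with $|X|=\theta^+$ and $|T(X)|=\nu$.
\end{enumerate}
\end{lemma}

\pf
Part $(\aleph)$ is proved by induction on the cardinal $\theta$. For $\theta>\nu$ take the union of the families attached to the ordinals below $\theta$. This works since $\theta$ is either a successor cardinal or of countable cofinality.

Part $(\beth)$ is clear for $\nu=\omega$. If $\nu>\omega$, then by tameness and $(\aleph)$ there are at most $\theta$ subsets of ${}^{<\nu}2$, each of size $\nu$, such that every $y\in{}^\nu2$ has $\nu$ initial segments in one of them.
Let $X$ consist of $\theta^+$ many $y$ which use the same subset. Then $T(X)$ lies in the downward closure of this subset.
\qedref{lemcover}

We shall run transfinite constructions against a given sequence, but all the objects produced must belong to a family of size $\theta$ which is fixed before the sequence is chosen.
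The next notion takes care of this.

\begin{definition}
\label{defmatrix} Matrices and strategies. \newline
Let $\tau$ be a regular cardinal, $\mathcal{Q}$ a family of sets and $\B$ a nonempty set.
\begin{enumerate}
\item[$(\aleph)$] A matrix is an array $\langle Q^k_\xi:\xi\leq\tau,k<\omega\rangle$ of members of $\mathcal{Q}$ which is weakly $\subseteq$-increasing in each index.
\item[$(\beth)$] A strategy is a function which assigns an element of $\B$ to each initial part $\langle Q^k_\zeta:\zeta\leq\xi,k<\omega\rangle$ of a matrix, where $\xi<\tau$.
\item[$(\gimel)$] A matrix absorbs a strategy if for every $\xi<\tau$ the element assigned to the rows $\zeta\leq\xi$ belongs to $Q^k_{\xi+1}$ for all sufficiently large $k$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemabsorb} Assume that:
\begin{enumerate}
\item[$(\aleph)$] $\aleph_2\leq\tau=\cf(\tau)$ and $\tau^{++}<\theta$.
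\item[$(\beth)$] Either $\theta<\aleph_{\omega_1}$ or $\cf([\theta]^{\leq\tau},\subseteq)=\theta$.
\item[$(\gimel)$] $\varnothing\neq\B\subseteq Z$, $|\B|\leq\theta$, and $\mathcal{C}$ is a cofinal subset of $[Z]^{\leq\tau^{++}}$.
\end{enumerate}
Then there is $\mathcal{Q}\subseteq\mathcal{C}$ with $|\mathcal{Q}|\leq\theta$ such that any $\tau$ or fewer strategies are absorbed by a single matrix.
\end{lemma}

The proof is postponed to the end of the section.

\begin{definition}
\label{defpred} Predictors. \newline
Let $X\subseteq{}^\nu2$ be equipped with a well ordering. An input is a sequence $x=\langle x_\alpha:\alpha<\mu\rangle$ of elements of $X$.
\begin{enumerate}
\item[$(\aleph)$] A predictor is a function $\Psi:{}^{<\mu}X\rightarrow\mathcal{P}(X)$. We write $\Psi(x,\alpha)$ for $\Psi(x\restriction\alpha)$, and $\Phi\leq\Psi$ if $\Phi(t)\subseteq\Psi(t)$ for every $t$.
\item[$(\beth)$] A mistake of $\Psi$ on $x$ is an ordinal $\alpha$ such that $x_\alpha\notin\Psi(x,\alpha)$. We call $\Psi$ $\sigma$-safe if it makes at most $\sigma$ mistakes on every input.
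\item[$(\gimel)$] An input $x$ evades $\Psi$ if there is no $\alpha$ for which $x_\alpha$ is the least element of $\Psi(x,\alpha)$.
\end{enumerate}
\end{definition}

Any family of fewer than $|X|$ predictors is evaded by a single input, which is chosen by recursion on $\alpha$.
If $x$ evades $\Psi$ and $\alpha$ is not a mistake then $|\Psi(x,\alpha)|\geq2$.
The predictor with constant value $X$ is $\sigma$-safe, and so is the pointwise intersection of at most $\sigma$ many $\sigma$-safe predictors.

Let $\mathbb{S}$ be the set of $\sigma$-safe predictors, and suppose that countably many operations on $\mathbb{S}$ are attached to each element of a set $\B$.
Call $Q\subseteq\B\cup\mathbb{S}$ \emph{closed} if $Q\cap\mathbb{S}$ is closed under the operations attached to the elements of $Q\cap\B$, and every subset of $Q\cap\mathbb{S}$ of size at most $\sigma$ has a lower bound in $Q\cap\mathbb{S}$.
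The closed sets of size at most $\sigma^{++}$ are cofinal in $[\B\cup\mathbb{S}]^{\leq\sigma^{++}}$.
Indeed, one can close off in $\sigma^+$ steps, since $\cf([\sigma^{++}]^{\leq\sigma},\subseteq)=\sigma^{++}$.
In the recursions below, all choices are made by a fixed well ordering.

For $K\subseteq{}^\nu2$ let $\spl(K)$ be the least ordinal at which two members of $K$ disagree, and let $\spl(K)=0$ if $|K|\leq1$.

\begin{lemma}
\label{lemsplit} Suppose that $\U$ is not $(\nu,\sigma)$-regular, and $Y_\xi\in\U$ for $\xi<\sigma$.
Then there are no sets $K_\xi(\alpha)\subseteq{}^\nu2$, for $\xi\leq\sigma$ and $\alpha<\mu$, such that:
\begin{enumerate}
\item[$(a)$] $K_\xi(\alpha)$ is weakly decreasing in $\xi$.
\item[$(b)$] $Y=\{\alpha:|K_\sigma(\alpha)|\geq2\}\in\U$.
\item[$(c)$] If $\alpha\in Y_\xi$ then all the members of $K_{\xi+1}(\alpha)$ agree at $\spl(K_\xi(\alpha))$.
\end{enumerate}
\end{lemma}

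\pf
Some $\alpha$ belongs to $Y\cap Y_\xi$ for $\nu$ many $\xi$.
The ordinals $\spl(K_\xi(\alpha))$ are weakly increasing and bounded by $\spl(K_\sigma(\alpha))<\nu$, yet they strictly increase after each of these $\xi$.
\qedref{lemsplit}

\begin{claim}
\label{clmnonreg} Let $\theta$ be tame, and let $\U$ be a uniform ultrafilter over $\mu$ with $\Ch(\U)\leq\theta$. \newline
If $\U$ is not $(\nu,\sigma)$-regular for some $\sigma<\mu$ then $2^\nu\leq\theta$.
\end{claim}

\pf
Suppose that $X={}^\nu2$ has more than $\theta$ elements. By increasing $\sigma$ we may assume that $\sigma\geq\aleph_2$.
Fix a base $\B$ of size at most $\theta$, and partition $\mu$ into bounded intervals $I_k$ for $k<\omega$.

For a predictor $\Psi$ let $\bit_\Psi(x,\alpha)=x_\alpha(\spl(\Psi(x,\alpha)))$.
Given $B\subseteq\mu$ and $\epsilon<2$, define $\Psi[B,\epsilon]\leq\Psi$ as follows.
If $\alpha\in B$ and $\bit_\Psi(x,\beta)=\epsilon$ for all $\beta\in B\cap\alpha$, keep only those $y\in\Psi(x,\alpha)$ whose value at $\spl(\Psi(x,\alpha))$ is $\epsilon$. Otherwise leave $\Psi(x,\alpha)$ unchanged.
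A new mistake can occur only at the first $\alpha\in B$ with $\bit_\Psi(x,\alpha)\neq\epsilon$, so $\sigma$-safety is preserved.

Attach to $B\in\B$ the operations $\Psi\mapsto\Psi[B\cap I_k,\epsilon]$ for $k<\omega$ and $\epsilon<2$.
Apply Lemma \ref{lemabsorb} to the closed sets, with $\tau=\sigma$, to get $\mathcal{Q}$.
Fix an input $x$ which evades every predictor in $\bigcup\mathcal{Q}$.

We describe a strategy by recursion on $\xi$.
Given the rows $\zeta\leq\xi$ of a matrix, choose for each $k$ a predictor $\Psi^k_\xi\in Q^k_\xi$ which is below $\Psi^k_\zeta$ for all $\zeta<\xi$, and below $\Psi^k_\zeta[B_\zeta\cap I_k,\epsilon_\zeta]$ for all $\zeta<\xi$ with $B_\zeta\in Q^k_{\zeta+1}$.
This is possible since $Q^k_\xi$ is closed.
Color each $\alpha\in I_k$ by $\bit_{\Psi^k_\xi}(x,\alpha)$, and choose $B_\xi\in\B$ on which this coloring of $\mu$ has a constant value $\epsilon_\xi$.
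The strategy plays $B_\xi$.

Take a matrix which absorbs this strategy, and choose $\Psi^k_\sigma$ by the same rule.
By absorption,
$$Y_\xi=B_\xi\cap\bigcup\{I_k:B_\xi\in Q^k_{\xi+1}\}\in\U.$$
For $\alpha\in I_k$ let $K_\xi(\alpha)=\Psi^k_\xi(x,\alpha)$.
Clauses $(a)$ and $(c)$ of Lemma \ref{lemsplit} hold by the construction.
The predictors $\Psi^k_\sigma$ make at most $\sigma$ mistakes altogether and $x$ evades them, so $(b)$ holds as well. This is a contradiction.
\qedref{clmnonreg}

For regular ultrafilters, revealing bits on sets in $\U$ is not enough, since every point may be hit only finitely often.
Instead we make progress at all the points of an interval at once.

\begin{definition}
\label{deffiber} The fiber number. \newline
For $\nu\leq\sigma$, let $\mathfrak{f}(\nu,\sigma)$ be the least size of a family $\Pi$ of functions from $\sigma^+$ to $\sigma$ with the following property: for every $g:\sigma^+\rightarrow\nu$ there is $\pi\in\Pi$ such that $g$ is bounded below $\nu$ on each fiber of $\pi$.
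\end{definition}

Of course, the domain and the range may be replaced by any sets of sizes $\sigma^+$ and $\sigma$.

\begin{lemma}
\label{lemfiber} Let $\nu\leq\sigma$.
\begin{enumerate}
\item[$(\aleph)$] If $\U$ is $(\nu,\sigma^{++})$-regular then $\min\{\mathfrak{f}(\nu,\sigma),\mathfrak{f}(\nu,\sigma^+)\}\leq\Ch(\U)$.
\item[$(\beth)$] If $\chi$ is an infinite cardinal and $\cf(\chi)\leq\sigma^+$ then $\mathfrak{f}(\nu,\sigma)\neq\chi$.
\end{enumerate}
\end{lemma}

\pf
For $(\aleph)$, let $\B$ be a base with $|\B|<\mathfrak{f}(\nu,\sigma)$. We show that $\mathfrak{f}(\nu,\sigma^+)\leq|\B|$.
Let $s:\mu\rightarrow[\sigma^{++}]^{<\nu}$ witness regularity, and let $\mathcal{E}$ be a cofinal subset of $[\sigma^+]^{<\nu}$ of size $\sigma^+$.
For $B\in\B$ and $\alpha<\sigma^{++}$ choose $z_{B,\alpha}\in B$ with $\alpha\in s(z_{B,\alpha})$, and choose $\pi_B(\alpha)\in\mathcal{E}$ which includes $s(z_{B,\alpha})\cap\sigma^+$.

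Given $g:\sigma^{++}\rightarrow\nu$, let $G(z)=\sup g[s(z)]<\nu$.
Each $B\in\B$ yields a function $\beta\mapsto G(z_{B,\beta})$ from $\sigma^+$ to $\nu$.
Since $|\B|<\mathfrak{f}(\nu,\sigma)$, there is $h:\sigma^+\rightarrow\nu$ which is not pointwise below any of these functions.
Hence the set
$$A=\{z<\mu:G(z)<\sup h[s(z)\cap\sigma^+]\}$$
meets every member of $\B$, and so $A\in\U$.
Pick $B\in\B$ with $B\subseteq A$.
For every $\alpha<\sigma^{++}$ we have $g(\alpha)\leq G(z_{B,\alpha})<\sup h[\pi_B(\alpha)]<\nu$, so $g$ is bounded on each fiber of $\pi_B$.

For $(\beth)$, suppose that $\Pi$ witnesses $\mathfrak{f}(\nu,\sigma)=\chi$ on the domain $\sigma^+\times\sigma^+$.
Write $\Pi=\bigcup_{j<\sigma^+}\Pi_j$ with $|\Pi_j|<\chi$.
For each $j$ choose $g_j:\sigma^+\rightarrow\nu$ for which no function $\pi(j,\cdot)$ with $\pi\in\Pi_j$ works.
Then no member of $\Pi$ works for the function $(j,\alpha)\mapsto g_j(\alpha)$.
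\qedref{lemfiber}

\begin{claim}
\label{clmreg} Suppose that $\theta$ is tame, $\nu^{++}\leq\sigma$, $2^{<\nu}\leq\theta$ and $\mathfrak{f}(\nu,\sigma)\leq\theta$. \newline
Then $2^\nu\leq\theta$.
\end{claim}

\pf
Otherwise, let $X$ be as in Lemma \ref{lemcover}$(\beth)$.
Let $\Pi$ witness $\mathfrak{f}(\nu,\sigma)\leq\theta$ on the domain $\omega\times\sigma^+$.

For a predictor $\Psi$, let $d_\Psi(x,\alpha)$ be the first place at which $x_\alpha$ differs from the least element of $\Psi(x,\alpha)$.
We set $d_\Psi(x,\alpha)=\nu$ if these two are equal, and $d_\Psi(x,\alpha)=0$ if $\Psi(x,\alpha)$ is empty.
Given $\varpi:\sigma^+\rightarrow\sigma$, define $\Psi[\varpi]\leq\Psi$ as follows.
For $\alpha<\sigma^+$ put
$$\gamma_\alpha=\sup\{d_\Psi(x,\beta)+1:\beta<\alpha,\ \varpi(\beta)=\varpi(\alpha)\},$$
which depends only on $x\restriction\alpha$.
If $\gamma_\alpha<\nu$ and $\Psi(x,\alpha)$ has a least element $y$, delete from $\Psi(x,\alpha)$ all the extensions of $y\restriction\gamma_\alpha$.
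In all other cases make no change.
If $\alpha<\alpha'$ are new mistakes in the same fiber of $\varpi$, then $\gamma_\alpha\leq d_\Psi(x,\alpha)<\gamma_{\alpha'}<\nu$.
Thus each fiber contains at most $\nu$ new mistakes, and $\sigma$-safety is preserved.

Attach to $\pi\in\Pi$ the operations $\Psi\mapsto\Psi[\pi(k,\cdot)]$ for $k<\omega$.
Apply Lemma \ref{lemabsorb} to the closed sets, with $\tau=\sigma$ and $\Pi$ in the role of $\B$, and fix an input $x$ which evades every predictor in $\bigcup\mathcal{Q}$.

At stage $\xi$, our strategy chooses $\Psi^k_\xi\in Q^k_\xi$ below $\Psi^k_\zeta$ for all $\zeta<\xi$, and below $\Psi^k_\zeta[\pi_\zeta(k,\cdot)]$ for all $\zeta<\xi$ with $\pi_\zeta\in Q^k_{\zeta+1}$.
By evasion, $(k,\alpha)\mapsto d_{\Psi^k_\xi}(x,\alpha)$ maps $\omega\times\sigma^+$ into $\nu$.
The strategy plays some $\pi_\xi\in\Pi$ on whose fibers this function is bounded.

Take an absorbing matrix, and choose $\Psi^k_\sigma$ by the same rule.
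There is $k$ such that $\pi_\xi\in Q^k_{\xi+1}$ for $\sigma$ many $\xi$.
Pick $\alpha<\sigma^+$ which is not a mistake of $\Psi^k_\sigma$ on $x$.
The sets $K_\xi=\Psi^k_\xi(x,\alpha)$ are nonempty and weakly decreasing.
Whenever $\pi_\xi\in Q^k_{\xi+1}$, the corresponding ordinal $\gamma_\alpha$ is below $\nu$, and the node $(\min K_\xi)\restriction\gamma_\alpha$ belongs to $T(K_\xi)-T(K_{\xi+1})$.
This produces $\sigma$ distinct nodes in $T(X)$, but $|T(X)|=\nu<\sigma$.
\qedref{clmreg}

\pfof{Theorem \ref{thmpowers}}
Let $\U$ be uniform with $\Ch(\U)\leq\theta$, and suppose that $\nu<\mu$ is the least cardinal with $2^\nu>\theta$.
By Claim \ref{clmnonreg}, $\U$ is $(\nu,\sigma)$-regular for every $\sigma<\mu$.
By Lemma \ref{lemfiber} there is $\sigma\geq\nu^{++}$ with $\mathfrak{f}(\nu,\sigma)\leq\theta$, and this contradicts Claim \ref{clmreg}.
\qedref{thmpowers}

It remains to prove the absorption lemma. For $\theta<\aleph_{\omega_1}$ we use Shelah's method of recovering a model from its characteristic function.

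\pfof{Lemma \ref{lemabsorb}}
Put $\kappa=\tau^{++}$, and fix a function ${\rm cl}:[Z]^{\leq\kappa}\rightarrow\mathcal{C}$ with $a\subseteq{\rm cl}(a)$.

Suppose first that $\cf([\theta]^{\leq\tau},\subseteq)=\theta$.
Starting from $\{{\rm cl}(\{B\}):B\in\B\}$ and closing off in $\tau^+$ steps, we get $\mathcal{Q}\subseteq\mathcal{C}$ of size at most $\theta$ in which any $\tau$ members have an upper bound.
A matrix with constant rows which absorbs the given strategies is then built by recursion on $\xi$.

Suppose now that $\theta<\aleph_{\omega_1}$.
Write $\B=\{B_i:i<\theta\}$, and list the regular cardinals in $(\kappa,\theta]$ as $\langle\lambda_j:j<\omega\rangle$, allowing repetitions.
Let ${\rm Sk}$ denote the Skolem hull in $\mathfrak{A}=(H(\theta^+),\in,<^*)$, where $<^*$ is a well ordering.
For each $\delta<\theta$ of cofinality $\kappa$ fix an increasing continuous cofinal map $e_\delta:\kappa\rightarrow\delta$.

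Given $C\in\mathcal{G}_\tau$ and a sequence $\langle\delta_j:j<\omega\rangle$ of such ordinals, let $\eta_\xi=C(\omega_1\cdot(\xi+1))$ for $\xi<\tau$, and define
\begin{align*}
a^k_\xi&=\{B_i:i\in\theta\cap{\rm Sk}(\kappa\cup\{e_{\delta_j}(\eta_\xi):j\leq k\})\},\\
Q^k_\xi&={\rm cl}\Big(\bigcup_{j<k}Q^j_\xi\cup\bigcup_{\zeta<\xi}(Q^k_\zeta\cup a^k_\zeta)\Big)\qquad(\xi\leq\tau).
\end{align*}
Let $\mathcal{Q}$ consist of all the sets $Q^k_\xi$ obtained in this way.
Each of them is determined by $\xi,C,\delta_0,\ldots,\delta_k$, so $|\mathcal{Q}|\leq\theta$.

Let at most $\tau$ strategies be given.
Take a continuous increasing chain $\langle M_\eta:\eta\leq\kappa\rangle$ of elementary submodels of size $\kappa$ of a large $H(\Omega)$, with $\langle M_{\eta'}:\eta'\leq\eta\rangle\in M_{\eta+1}$.
We require that $\kappa+1\subseteq M_0$, and that $M_0$ contains the strategies, $\mathcal{G}_\tau$ and all the objects fixed above.
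The map $\chi_j(\eta)=\sup(M_\eta\cap\lambda_j)$ is increasing and continuous, and $\delta_j=\chi_j(\kappa)<\lambda_j$ has cofinality $\kappa$.
So there is a club of $\kappa$ on which $\chi_j=e_{\delta_j}$ for every $j$.
Choose $C\in\mathcal{G}_\tau$ inside this club, and consider the matrix defined by $C$ and $\langle\delta_j:j<\omega\rangle$.

Fix $\xi<\tau$ and let $\eta=\eta_\xi$.
The rows $\zeta\leq\xi$ are computed from $\langle\chi_j(\eta_\zeta):j<\omega,\zeta<\xi\rangle$.
This array belongs to $M_\eta$, since $C\in M_0$ and $\eta_\zeta\leq C(\omega_1\cdot\xi)<\eta$ for $\zeta<\xi$.
Hence each of our strategies responds with some $B_i$ where $i\in M_\eta\cap\theta$.
It suffices, therefore, to show that $M_\eta\cap\theta\subseteq S$, where $S={\rm Sk}(\kappa\cup\{\chi_j(\eta):j<\omega\})$.

We prove $M_\eta\cap\lambda\subseteq S$ by induction on the cardinals $\lambda\in[\kappa,\theta]$.
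Only the step from $\lambda$ to $\lambda^+=\lambda_j$ needs an argument.
The ordinal $\chi_j(\eta)$ has cofinality $\omega_1$, as $\eta$ does.
Both $S$ and $M_\eta$ include a club of it, the latter being $\{\chi_j(\eta'):\eta'<\eta\}$.
So every $\gamma\in M_\eta\cap\lambda^+$ is below some $\gamma'\in M_\eta\cap S\cap\lambda^+$.
The $<^*$-least bijection $h:|\gamma'|\rightarrow\gamma'$ lies in $M_\eta\cap S$, and $h^{-1}(\gamma)\in M_\eta\cap\lambda\subseteq S$. Thus $\gamma\in S$.
\qedref{lemabsorb}

\section{Strong limitude}

We can now state the main theorem.

\begin{theorem}
\label{thmmain} Assume that $\uw<\aleph_{\omega_1}$ and $\uw<2^{\aleph_\omega}$. \newline
Then $\aleph_\omega$ is a strong limit cardinal.
\end{theorem}

If $\uw<\aleph_{\omega+\omega}$, this follows at once from Theorem \ref{thmpowers} and the Bukovsk\'y-Hechler theorem.
In general we must also exclude the possibility that the powers $2^{\aleph_n}$ converge to a larger singular cardinal at which SCH fails.
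For this we play against all these powers simultaneously, and the following observation lets one member of the base serve infinitely many of them.

\begin{obs}
\label{obsparity} Let $\B$ be a base of $\U$, and let $A_n\in\U$ for $n<\omega$. \newline
Then there is $B\in\B$ such that $B\cap\bigcap_{j<n}A_j\subseteq A_n$ for infinitely many $n$.
\end{obs}

\pf
Let $E$ be the set of points $z$ for which the first $n$ with $z\notin A_n$ exists and is even.
If $B\subseteq E$ then all odd $n$ work, and if $B\cap E=\varnothing$ then all even $n$ work.
\qedref{obsparity}

\pfof{Theorem \ref{thmmain}}
Let $\theta=\mathfrak{u}_\mu$, and fix a uniform ultrafilter $\U$ with a base $\B$ of size $\theta$.
Assume toward contradiction that $\mu$ is not a strong limit, and put $\mu^*=2^{<\mu}$.
By Theorem \ref{thmpowers}, $\mu^*\leq\theta<2^\mu=(\mu^*)^{\aleph_0}$.
It follows that $\langle2^{\aleph_n}:n<\omega\rangle$ is not eventually constant.
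So $\mu^*>\mu$ is a limit cardinal of countable cofinality, and $\lambda^{\aleph_0}<\mu^*$ for every $\lambda<\mu^*$.

Let $\tau=(\mu^{+3})^{\aleph_0}<\mu^*$.
This cardinal is below $\aleph_{\omega_1}$ and of uncountable cofinality, so it is regular.
Since $(\tau^{++})^{\aleph_0}=\tau^{++}$, Lemma \ref{lemcover}$(\aleph)$ gives
\begin{equation}
\label{eqcover} \cf([\tau^{++}]^{\leq\sigma},\subseteq)=\tau^{++}\quad\text{for every }\sigma<\mu.
\end{equation}

Let $\mathfrak{a}$ be the set of regular cardinals in $(\tau^{++},\mu^*)$.
It is a countable interval of regular cardinals with $(\min\mathfrak{a})^{\aleph_0}<\sup\mathfrak{a}$.
For such a set Shelah proved that $\max{\rm pcf}(\mathfrak{a})=|\prod\mathfrak{a}|$, see \cite{BuM}, and here $|\prod\mathfrak{a}|=(\mu^*)^{\aleph_0}>\theta$.
Thus the ideal $J=J_{<\theta^+}[\mathfrak{a}]$ is proper, and it contains the bounded subsets of $\mathfrak{a}$.
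It is countably generated, by the pcf generators of the countably many cardinals in ${\rm pcf}(\mathfrak{a})\cap\theta^+$.
So some infinite $\mathfrak{b}\subseteq\mathfrak{a}$ has finite intersection with every member of $J$.
Then $\mathfrak{b}$ has order type $\omega$, its supremum is $\mu^*$, and $J_{<\theta^+}[\mathfrak{b}]$ is the ideal of finite sets.
Let $\langle\lambda_n:n<\omega\rangle$ be the increasing enumeration of $\mathfrak{b}$.
Since $\prod\mathfrak{b}/J_{<\theta^+}[\mathfrak{b}]$ is $\theta^+$-directed,
\begin{equation}
\label{eqdir} \text{any $\theta$ members of $\textstyle\prod_n\lambda_n$ are eventually dominated by a single one.}
\end{equation}
The two lemmata below, which are stated in this setting, contradict each other.
\qedref{thmmain}

\begin{lemma}
\label{lemcaseone} For every $\nu_0<\mu$ there is $\sigma<\mu$ such that $\U$ is not $(\nu_0,\sigma)$-regular.
\end{lemma}

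\pf
Suppose that $\U$ is $(\nu_0,\sigma)$-regular for every $\sigma<\mu$.
By discarding finitely many terms, we may assume that every $\lambda_n$ is above $2^{\nu_0}$ and differs from the cofinality of the linear order ${}^\mu\nu_0/\U$.
We claim that for each $n$ there are sets $A^n_\gamma\in\U$, for $\gamma<\lambda_n$, such that no member of $\U$ is included in $\nu_0$ of them.

Let $\nu>\nu_0$ be the least cardinal with $2^\nu\geq\lambda_n$.
As $\lambda_n$ is the successor of a tame cardinal, there is $X\subseteq{}^\nu2$ with $|X|=\lambda_n$ and $|T(X)|=\nu$.
Let $\mathcal{E}$ be a cofinal subset of $[T(X)]^{\leq\nu_0}$ of size $\nu$, and fix injections $i_e:e\rightarrow\nu_0$ for $e\in\mathcal{E}$.
For $y\in X$ define $g_y:\nu\times\mathcal{E}\rightarrow\nu_0$ by $g_y(\beta,e)=i_e(y\restriction\beta)$ if $y\restriction\beta\in e$, and $g_y(\beta,e)=0$ otherwise.
Let $s:\mu\rightarrow[\nu\times\mathcal{E}]^{<\nu_0}$ witness regularity, and let $G_y(z)=\sup g_y[s(z)]<\nu_0$.

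Since $\lambda_n$ is regular and is not the cofinality of ${}^\mu\nu_0/\U$, there is $H:\mu\rightarrow\nu_0$ such that $A_y=\{z:G_y(z)\leq H(z)\}\in\U$ for $\lambda_n$ many $y$.
Suppose that $B\in\U$ is included in $A_y$ for $\nu_0$ many $y$.
Choose $\beta<\nu$ such that their restrictions to $\beta$ are distinct, then $e\in\mathcal{E}$ which contains these restrictions, and then $z\in B$ with $(\beta,e)\in s(z)$.
The values $g_y(\beta,e)$ are $\nu_0$ distinct ordinals bounded by $H(z)<\nu_0$, which is absurd. This proves the claim.

For $B\in\B$, let $f_B(n)$ be the supremum of all $\gamma<\lambda_n$ such that $B\cap\bigcap_{j<n}A^j_{\gamma_j}\subseteq A^n_\gamma$ for some $\langle\gamma_j:j<n\rangle\in\prod_{j<n}\lambda_j$.
By the claim, $f_B(n)<\lambda_n$.
By (\ref{eqdir}) there is $f\in\prod_n\lambda_n$ which is eventually above each $f_B$.
But Observation \ref{obsparity}, applied to the sets $A^n_{f(n)}$, gives $B\in\B$ with $f(n)\leq f_B(n)$ for infinitely many $n$.
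\qedref{lemcaseone}

\begin{lemma}
\label{lemcasetwo} There is $\nu<\mu$ such that $\U$ is $(\nu,\sigma)$-regular for every $\sigma<\mu$.
\end{lemma}

\pf
Suppose not.
For each $n$ choose $\nu_n<\mu$ and $X_n\subseteq{}^{\nu_n}2$ of size $\lambda_n$, and choose $\sigma_n<\mu$ such that $\U$ is not $(\nu_n,\sigma_n)$-regular.
Well order $X_n$ in type $\lambda_n$, and use this to identify it with $\lambda_n$.

\emph{Step 1: predictors.}
An input is now a sequence $\langle x_\alpha:\alpha<\mu\rangle$ of elements of $\prod_nX_n$.
An \emph{$n$-predictor} assigns a set $\Psi(x,\alpha)\subseteq X_n$ to each pair $(x\restriction\alpha,x_\alpha\restriction n)$.
Mistakes, safety, evasion and $\bit_\Psi(x,\alpha)$ are defined as before, with $x_\alpha(n)$ in place of $x_\alpha$.
Let $\mathbb{S}_n$ be the set of $\sigma_n$-safe $n$-predictors.

Suppose that $\Psi\in\mathbb{S}_n$, $B\in\B$ and $\epsilon<2$, and that $p$ is a finite set of pairs $(\Psi',\epsilon')$ with $\Psi'\in\bigcup_{m<n}\mathbb{S}_m$ and $\epsilon'<2$.
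For an input $x$ let
$$B^p(x)=\{\alpha\in B:\bit_{\Psi'}(x,\alpha)=\epsilon'\text{ for all }(\Psi',\epsilon')\in p\}.$$
Define $\Psi[B,p,\epsilon]$ as $\Psi[B,\epsilon]$ was defined in Claim \ref{clmnonreg}, with $B^p(x)$ in place of $B$.
This is an $n$-predictor, because $B^p(x)\cap(\alpha+1)$ is determined by $x\restriction\alpha$ and $x_\alpha\restriction n$.
It makes at most one new mistake, so it belongs to $\mathbb{S}_n$.

Let $\mathcal{C}$ consist of the sets $Q\subseteq\B\cup\bigcup_n\mathbb{S}_n$ of size at most $\tau^{++}$ such that $Q$ is closed under these operations when $B$, $\Psi$ and the predictors in $p$ are taken from $Q$, and every subset of $Q\cap\mathbb{S}_n$ of size at most $\sigma_n$ has a lower bound in $Q\cap\mathbb{S}_n$.
By (\ref{eqcover}) we can close off in $\mu^+$ steps, so $\mathcal{C}$ is cofinal.
Let $\mathcal{Q}\subseteq\mathcal{C}$ be given by Lemma \ref{lemabsorb} for $\tau$.

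\emph{Step 2: inputs.}
We construct inputs $x^C$, for $C\in\mathcal{G}_{\mu^+}$, with the following property.
\begin{enumerate}
\item[$(*)$] For any $\langle Q^k:k<\omega\rangle$ in $\mathcal{Q}$ there are $C\in\mathcal{G}_{\mu^+}$ and a strictly increasing $t:\omega\rightarrow\omega$ such that for every $k$ the input $x^C$ evades all the members of $Q^k\cap\mathbb{S}_{t(k)}$.
\end{enumerate}
We shall choose $f_\eta\in\prod_n\lambda_n$ for $\eta<\mu^{+3}$, increasing in every coordinate, and put $x^C_\alpha=f_{C(\alpha+1)}$.
At stage $\eta$, the sequence $x^C\restriction\alpha$ is already known whenever $C(\alpha)<\eta$.
For $Q\in\mathcal{Q}$, let $g_{Q,\eta}(n)$ be the supremum of the least elements of the nonempty sets $\Psi(x^C\restriction\alpha,w)$, where $\Psi\in Q\cap\mathbb{S}_n$, $C\in\mathcal{G}_{\mu^+}$, $\alpha<\mu$, $C(\alpha)<\eta$ and $w\in\prod_{j<n}X_j$.
There are fewer than $\lambda_n$ such sets, so $g_{Q,\eta}(n)<\lambda_n$.
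Using (\ref{eqdir}), choose $f_\eta$ everywhere above the earlier functions and eventually above each $g_{Q,\eta}$.

For each $Q\in\mathcal{Q}$ there is $n_Q$ for which the set
$$S_Q=\{\eta:f_\eta(n)>g_{Q,\eta}(n)\text{ for all }n\geq n_Q\}$$
is unbounded in $\mu^{+3}$.
Given $\langle Q^k:k<\omega\rangle$, choose $C$ whose elements are limit points of every $S_{Q^k}$, and choose $t$ with $t(k)\geq n_{Q^k}$.
For each $k$ and $\alpha$ there is $\eta\in S_{Q^k}$ with $C(\alpha)<\eta<C(\alpha+1)$.
Hence $x^C_\alpha(t(k))>g_{Q^k,\eta}(t(k))$, and $(*)$ follows.

\emph{Step 3: strategies.}
For each $C\in\mathcal{G}_{\mu^+}$ and each strictly increasing $t$ we define a strategy. Write $x=x^C$.
At stage $\xi$ it chooses predictors $\Psi^k_\xi\in Q^k_\xi\cap\mathbb{S}_{t(k)}$, as specified below.
It then takes $\epsilon^k_\xi<2$ such that
$$A^k_\xi=\{\alpha:\bit_{\Psi^k_\xi}(x,\alpha)=\epsilon^k_\xi\}\in\U,$$
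and plays some $B_\xi\in\B$ such that $Y^k_\xi=B_\xi\cap\bigcap_{j<k}A^j_\xi$ is included in $A^k_\xi$ for infinitely many $k$.

Call a stage $\zeta$ \emph{active for $k$} if $B_\zeta\in Q^k_{\zeta+1}$ and $Y^k_\zeta\subseteq A^k_\zeta$.
In this case the predictor
$$\Phi^k_\zeta=\Psi^k_\zeta\big[B_\zeta,\{(\Psi^j_\zeta,\epsilon^j_\zeta):j<k\},\epsilon^k_\zeta\big]$$
belongs to $Q^k_{\zeta+1}$.
We choose $\Psi^k_\xi$ below $\Phi^k_\zeta$ for the first $\sigma_{t(k)}$ stages $\zeta<\xi$ which are active for $k$, or for all of them if there are fewer.

There are at most $\mu^{+3}\cdot2^{\aleph_0}\leq\tau$ strategies, so one matrix absorbs them all.
Apply $(*)$ to its last row $\langle Q^k_\tau:k<\omega\rangle$, and follow the strategy of the resulting pair $(C,t)$, choosing $\Psi^k_\tau$ by the same rule.
By absorption every stage $\xi<\tau$ is active for some $k$.
So some $k$ has $\tau$ active stages.
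Put $\sigma=\sigma_{t(k)}$, and let $\langle\zeta_i:i<\sigma\rangle$ enumerate the first $\sigma$ of them.
Define
$$K_i(\alpha)=\Psi^k_{\zeta_i}(x,\alpha),\qquad K_\sigma(\alpha)=\Psi^k_\tau(x,\alpha),\qquad Y_i=Y^k_{\zeta_i}.$$
Since $\Psi^k_\tau\leq\Phi^k_{\zeta_{i'}}\leq\Psi^k_{\zeta_{i'}}\leq\Phi^k_{\zeta_i}$ for $i<i'<\sigma$, clauses $(a)$ and $(c)$ of Lemma \ref{lemsplit} hold.
Clause $(b)$ holds because $\Psi^k_\tau$ is $\sigma$-safe and $x$ evades it.
As $\U$ is not $(\nu_{t(k)},\sigma)$-regular, we have reached a contradiction.
\qedref{lemcasetwo}

Shelah's bound $2^{\aleph_\omega}<\aleph_{\omega_4}$ for strong limit $\aleph_\omega$, see \cite{Sh}, now yields:

\begin{corollary}
\label{corbound} If $\uw<\aleph_{\omega_1}$ then $2^{\aleph_\omega}<\aleph_{\omega_4}$.
\end{corollary}

\qedref{corbound}

\section{Consistency strength}

By \cite{Gi}, if $2^\lambda>\lambda^+$ at a strong limit singular cardinal $\lambda$ then the existence of a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$ is consistent.
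Conversely, by \cite{GGS} such a cardinal suffices for forcing $\uw=\aleph_{\omega+1}<2^{\aleph_\omega}$.
Together with Theorem \ref{thmmain} this gives:

\begin{corollary}
\label{corstrength} The following are equiconsistent over ZFC:
\begin{enumerate}
\item[$(\aleph)$] There is a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item[$(\beth)$] $\uw=\aleph_{\omega+1}<2^{\aleph_\omega}$.
\item[$(\gimel)$] $\uw<\min\{2^{\aleph_\omega},\aleph_{\omega_1}\}$.
\end{enumerate}
\end{corollary}

\qedref{corstrength}

We turn to the bare inequality.
Two known consequences of the absence of an inner model with a measurable cardinal will be used.
The first is the covering theorem of Dodd and Jensen \cite{DJ}: there is an inner model $K$ of GCH such that every uncountable set of ordinals is included in a set from $K$ of the same cardinality.
The second is due to Donder \cite{Do}: every uniform ultrafilter over a singular cardinal $\lambda$ is $(\aleph_0,\lambda)$-regular.

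\begin{theorem}
\label{thmlower} If there is no inner model with a measurable cardinal then $\uw=2^{\aleph_\omega}$.
\end{theorem}

\pf
Suppose that $\theta$ is a cardinal with $\cf(\theta)>\mu$.
The model $K$ has only $\theta$ bounded subsets of $\theta$, so $\theta$ is tame by covering.
In particular $\theta^{\aleph_0}\leq\theta\cdot2^{\aleph_1}$.
Therefore,
\begin{equation}
\label{eqpower} \text{if $\cf(\theta)>\mu$ and $2^{<\mu}\leq\theta$ then $2^\mu\leq\theta$.}
\end{equation}
Let $\chi=\mathfrak{u}_\mu$. If $\cf(\chi)>\mu$ then we are done by Theorem \ref{thmpowers} and (\ref{eqpower}).

Otherwise $\chi>\mu$ is a limit cardinal and $\omega<\cf(\chi)<\mu$.
We show by induction on $\nu<\mu$ that $2^\nu<\chi$.
By Donder's theorem, a uniform ultrafilter of character $\chi$ is $(\nu,\sigma)$-regular for every $\sigma<\mu$.
Both parts of Lemma \ref{lemfiber} then give $\sigma\geq\nu^{++}+\cf(\chi)$ with $\mathfrak{f}(\nu,\sigma)<\chi$.
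By the induction hypothesis there is a successor cardinal $\theta<\chi$ above $\mu$, $2^{<\nu}$ and $\mathfrak{f}(\nu,\sigma)$.
Claim \ref{clmreg} yields $2^\nu\leq\theta<\chi$.

Since $\cf(\chi)>\omega$, there is a successor cardinal $\theta<\chi$ above $2^{<\mu}$.
Now (\ref{eqpower}) gives $2^\mu<\chi$, which is impossible.
\qedref{thmlower}

The converse uses the argument of Raghavan and Shelah \cite{RS}, see also \cite{Us}.
It requires an $\aleph_1$-indecomposable filter over $\aleph_\omega$.
To our knowledge, the consistency of such a filter from one measurable cardinal is due to Woodin.
We include a proof in Lemma \ref{lemindec} below, in which the role of the sullam of \cite{GGS} is played by a generic filter.

\begin{theorem}
\label{thmupper} Assume GCH, and let $\kappa$ be measurable. \newline
Then in some generic extension $\uw=\aleph_{\omega_1}=2^{\aleph_0}<2^{\aleph_\omega}$.
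\end{theorem}

\pf
Let $W$ and $\mathcal{Y}$ be as in Lemma \ref{lemindec}, and let $G$ add $\aleph_{\omega_1}$ Cohen reals to $W$.
Then $2^{\aleph_0}=\aleph_{\omega_1}$, and $2^{\aleph_\omega}>\aleph_{\omega_1}$ by K\"onig's theorem.
Extend $\mathcal{Y}$ to a uniform ultrafilter $\U$ in $W[G]$.

Given a name for a set $A\subseteq\aleph_\omega$, choose in $W$ ordinals $f(\alpha)<\omega_1$ such that a maximal antichain deciding whether $\alpha\in A$ uses only the first $\aleph_{f(\alpha)}$ reals.
There is $Y\in\mathcal{Y}$ on which $f$ is bounded by some $i<\omega_1$, and then $A\cap Y\in W[G\restriction\aleph_i]$.
So $\U$ is generated by its members in $\bigcup_{i<\omega_1}W[G\restriction\aleph_i]$.
There are at most $\aleph_{\omega_1}$ of these, since $\aleph_{\omega_1}$ is a strong limit in $W$.
Thus $\uw\leq\aleph_{\omega_1}$, and equality holds by Theorem \ref{thmmain}.
\qedref{thmupper}

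\begin{lemma}
\label{lemindec} Assume GCH, and let $\kappa$ be measurable. Then there is a generic extension $W$ in which:
\begin{enumerate}
\item[$(\aleph)$] $\kappa=\aleph_\omega$, and $\aleph_{\omega_1}$ is a strong limit cardinal.
\item[$(\beth)$] There is a downward directed family $\mathcal{Y}\subseteq[\kappa]^\kappa$ such that every $f:\kappa\rightarrow\omega_1$ is bounded on some member of $\mathcal{Y}$.
\end{enumerate}
\end{lemma}

\pf
Let $D$ be a normal measure over $\kappa$, and let $V_1$ be the extension by a Prikry sequence $\kappa_1<\kappa_2<\cdots$ of inaccessible cardinals for $D$; see \cite{Gi2} for the basic properties.
Put $\kappa_0=\omega_1$, let $I_m$ be the open interval $(\kappa_m,\kappa_{m+1})$, and let $I=\bigcup_mI_m$.
If $A\in D$ then $A\cap I_m$ is unbounded in $\kappa_{m+1}$ for all large $m$.
We need the following fact about $V_1$.
\begin{enumerate}
\item[$(\dagger)$] If $v(\alpha)\in V_\alpha$ for all $\alpha\in I$, then there is $A\in D$ such that $v$ is constant on each $A\cap I_m$.
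\end{enumerate}
Extend $v$ trivially to $\kappa$ and fix a name for it.
For every stem $s$ and $\alpha>\max s$, some condition $(s,A_{s,\alpha})$ forces a value $v_s(\alpha)\in V_\alpha$ for $v(\alpha)$.
By normality, $v_s$ is constant on a set $A_s\in D$. Let $A$ be the diagonal intersection of the sets $A_s$.
Almost all the Prikry points lie in $\{\beta:\beta\in A_{s,\alpha}\text{ whenever }\max s<\alpha<\beta\}$.
So for all large $m$, if $s=\langle\kappa_1,\ldots,\kappa_m\rangle$ and $\alpha\in A\cap I_m$ then $(s,A_{s,\alpha})$ is in the generic filter and $v(\alpha)=v_s(\alpha)$.
Removing an initial segment of $A$ proves $(\dagger)$.

Work in $V_1$.
Let $\mathbb{C}_m={\rm Col}(\kappa_m^+,<\kappa_{m+1})$, with conditions defined on subsets of $\kappa_{m+1}\times\kappa_m^+$, and let $\mathbb{C}=\prod_m\mathbb{C}_m$ with full support.
Let $\mathbb{Q}$ be the set of functions $q$ on $I$ such that, for $\alpha\in I_m$, $q(\alpha)$ is a condition in $\mathbb{C}_m$ defined on a subset of $[\alpha,\kappa_{m+1})\times\kappa_m^+$.
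Say that $q'$ extends $q$ if there is $A\in D$ such that $q'(\alpha)\supseteq q(\alpha)$ for all $\alpha\in A\cap I$.
For every $m$, $\mathbb{Q}$ is $(\kappa_m+1)$-strategically closed.
Indeed, by changing the opponent's moves off a set in $D$, the good player can keep her moves pointwise increasing above $\kappa_m$, and take unions at limits.

Let $W=V_1[\langle g_m:m<\omega\rangle\times H]$ be an extension by $\mathbb{C}\times\mathbb{Q}$.
This forcing adds no countable sequences.
Since $|\mathbb{C}_{\leq m}|=\kappa_{m+1}$ and $\mathbb{C}_{>m}\times\mathbb{Q}$ is $(\kappa_{m+1}+1)$-strategically closed, every $\kappa_{m+1}$-sequence of ordinals in $W$ lies in $V_1[g_0,\ldots,g_m]$.
Hence the uncountable cardinals below $\kappa$ are exactly the $\kappa_m$ and the $\kappa_m^+$.
As $|\mathbb{C}\times\mathbb{Q}|=\kappa^+$, part $(\aleph)$ follows.

Let $\mathcal{Y}$ consist of the sets
$$Y_{A,q}=\bigcup_m\{\alpha\in A\cap I_m:q(\alpha)\in g_m\}\qquad(A\in D,\ q\in H).$$
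This family is downward directed.
A condition in $\mathbb{C}_m$ is compatible with $q(\alpha)$ for all large $\alpha\in I_m$.
By genericity, $Y_{A,q}\cap I_m$ is therefore unbounded in $\kappa_{m+1}$ for all large $m$, and so $|Y_{A,q}|=\kappa$.

Let $f:\kappa\rightarrow\omega_1$ be in $W$.
There is a sequence $\langle\dot f_m:m<\omega\rangle\in V_1$ such that $\dot f_m$ is a $\mathbb{C}_{\leq m}$-name for a function from $I_m$ to $\omega_1$, whose value is $f\restriction I_m$.
We argue by density below a condition $(p,q)\in\mathbb{C}\times\mathbb{Q}$.
Apply $(\dagger)$ to the truth value of ``$\alpha\in I_m$ is above the support of $p_m$''.
We get a set in $D$ of inaccessible cardinals such that this statement holds for all its members in $I$.
For such $\alpha\in I_m$, since $\mathbb{C}_m$ is $\kappa_m^+$-closed and $|\mathbb{C}_{<m}|\leq\kappa_m$, there are $r_\alpha\supseteq p_m\cup q(\alpha)$ in $\mathbb{C}_m$ and a $\mathbb{C}_{<m}$-name $\dot v_\alpha\in V_\alpha$ such that $r_\alpha$ forces $\dot f_m(\alpha)=\dot v_\alpha$.
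The part of $r_\alpha$ below $\alpha$ also lies in $V_\alpha$.
By $(\dagger)$ we can shrink to $A\in D$ so that on each nonempty $A\cap I_m$ this part and the name have constant values $p'_m$ and $\dot v^m$.
Let $p'_m=p_m$ if $A\cap I_m$ is empty.
Let $q'(\alpha)$ be the remaining part of $r_\alpha$ for $\alpha\in A\cap I$, and empty for other $\alpha$.
Then $(p',q')$ extends $(p,q)$ and forces that each $\dot f_m$ is constant on $Y_{A,q'}\cap I_m$.
So $f$ takes only countably many values on some member of $\mathcal{Y}$.
\qedref{lemindec}

Since GCH holds in the canonical inner model for a measurable cardinal, Theorems \ref{thmlower} and \ref{thmupper} give:

\begin{corollary}
\label{cormeas} The statement $\uw<2^{\aleph_\omega}$ is equiconsistent with the existence of a measurable cardinal. If it is consistent then $\aleph_{\omega_1}$ cannot be replaced by a larger cardinal in Theorem \ref{thmmain} or in Corollary \ref{corstrength}.
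\end{corollary}

\qedref{cormeas}

\section{Open problems}

Theorem \ref{thmpowers} shows that $2^{\aleph_0}\leq\uw$ whenever $\uw$ is tame, and this inequality holds in the model of Theorem \ref{thmupper} as well.
We do not know whether tameness is needed.

\begin{question}
\label{qcont} Is $2^{\aleph_0}\leq\uw$ provable in ZFC?
\end{question}

The proof of Theorem \ref{thmlower} uses the core model twice, once for regularity and once for covering.
The first use is unavoidable by Theorem \ref{thmupper}, but the second might not be.

\begin{question}
\label{qreg} Is it provable in ZFC that every $(\aleph_0,\aleph_\omega)$-regular ultrafilter over $\aleph_\omega$ has character $2^{\aleph_\omega}$?
\end{question}

Finally, our argument relies in several places on the fact that all the cardinals below $\aleph_\omega$ are regular.

\begin{question}
\label{qother} Suppose that $\lambda$ is singular and $\mathfrak{u}_\lambda=\lambda^+<2^\lambda$. Must $\lambda$ be a strong limit cardinal?
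\end{question}

\end{document}
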